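\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ptl}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\NN}{{\cal N}}
\newcommand{\EE}{{\cal E}}
\newcommand{\MM}{{\sf M}}
\newcommand{\HS}{{\rm HS}}
\begin{document}

\title{Quantum Potential beyond the Static Case.\\
Non-Relativistic Limit of the Scalar Field\\ in a Time-Dependent Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tagirov extracted the quantum potential (QP) $\hbar^2\xi R/2m$ from the theory of a
non-minimally coupled scalar field by a formal expansion. He compared it, in globally static
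space-times, with the coordinate-dependent QPs produced by quantization of mechanics.
Here two questions are answered for closed spaces whose metric depends on time:
1) When does the quantum field have a non-relativistic limit? 2) Which QPs occur in the limit?
The main tool is a non-perturbative inequality, with optimal exponent, that bounds the number of
created particles by a one-particle partition function. For uniformly smooth metrics, the evolution
in Fock space converges to that of a Schr\"odinger field if and only if the spatial operator
converges weakly in time, and the weak limit gives the Hamiltonian. The QP is the scalar one if the
metric varies slowly, or if the frame is geodesic and the timelike convergence condition holds.
Otherwise there is no restriction: in $n\ge3$ space dimensions and for every $\xi$, every smooth
potential is generated exactly by some fixed space-time. Thus the coordinate-dependent QPs are also
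limits of the field theory.
\end{abstract}

\section{Introduction}

In the papers \cite{I,II}, E.~A.~Tagirov compared two routes to the quantum mechanics (QM) of a
particle in a Riemannian space with metric $\om_{ab}$. The first is quantization of the natural
Hamilton function $\om^{ab}p_ap_b/2m$. It adds to the Laplacian a \emph{quantum potential} (QP),
which depends on the coordinates chosen as observables. The second starts from the quantum field
theory (QFT) of a scalar field with curvature coupling $\xi$. For a globally static space-time,
an expansion in $c^{-2}$ gives
\begin{equation}
\hat H=-\frac{\hbar^2}{2m}\left(\Delta_{(\om)}-\xi R_{(\om)}\right). \label{H}
\end{equation}
This is the main result of \cite{II}. The Principle of Equivalence, applied to the singularities
of the propagator, then selects $\xi=1/6$ (see also \cite{SF,GP}). A discrepancy remains between
the two routes, and \cite{II} concludes that QFT can produce only the scalar QP in (\ref{H}).

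The expansion in \cite{II} is formal, and the comparison is made only in the static case, where no
particles are created. The rigorous results known to me do not remove these restrictions.
R.~J.~Cirincione and P.~R.~Chernoff \cite{CC} proved convergence of solutions in globally static
space-times. L.~A.~Pach\'on \cite{Pa} recently treated the quantum field, including its states and
local algebras, on static backgrounds. A.~Hassell, Q.~Jia, E.~Sussman and A.~Vasy \cite{HJSV} allow
time-dependent coefficients. Their field is classical, and their spatial metric becomes Euclidean
as $c\to\infty$, so that the QP disappears.

The present paper treats the quantum field in a closed space that remains curved and
time-dependent in the limit. The metric may vary on the non-relativistic time scale, or on the
scale of $x^0=ct$, as any fixed space-time does. No symmetry or smallness is assumed.

Section 2 reduces the field equation, and Section 3 constructs Fock representations by means of
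complex time. Section 4 bounds the number of created particles (Theorem 1). Section 5 gives a
necessary and sufficient condition for the non-relativistic limit (Theorem 2). Section 6 extends
(\ref{H}) to non-static space-times (Theorem 3). Section 7 shows that, in general, QFT generates
every potential (Theorem 4). The conclusions are collected in Section 8.

\section{Scalar field in a non-static space-time}

Let $\Sigma$ be a closed $n$-dimensional manifold, and let $V_{1,n}=I\times\Sigma$ carry the smooth
metric
\begin{equation}
g=N^2ds^2-\om_{ab}\,dq^adq^b,\qquad s\equiv x^0=ct .
\end{equation}
Every globally hyperbolic space-time with a compact Cauchy surface has this form \cite{BS}.
The real field obeys $\Box\varphi+(c^2+\xi R_{(g)})\varphi=0$. \emph{The following notation is used.}
\begin{itemize}
\item $\hbar=m=1$, and a dot denotes $\ptl_s$. The constant $\xi$ is the $\tilde\xi$ of \cite{II}.
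The sign of the curvature is such that $R_{(g)}=R_{(\om)}$ in the globally static case, with
$R_{(\om)}>0$ for a sphere.
\item $\om_0$ is a fixed metric on $\Sigma$, with volume $dv$, divergence $\dv$ and Laplacian
$\Delta_0$.
\item $(h,f)=\int hf\,dv$ is the bilinear pairing, and $\la h,f\ra=(\bar h,f)$ is the inner product
of $L^2=L^2(\Sigma,dv)$. A bar over an operator denotes complex conjugation.
\end{itemize}

Put $\rho^2=N^{-1}(\det\om/\det\om_0)^{1/2}$ and $u=\rho\varphi$. Since
$\ptl_s(\rho^2\dot\varphi)=\rho\ddot u-\ddot\rho u$, the field equation becomes
\begin{equation}
\ddot u+B(s)u=0,\qquad
Bu=-\frac1\rho\dv\Bigl(\rho^2N^2\om^{-1}\nabla\frac u\rho\Bigr)
+\Bigl(N^2(c^2+\xi R_{(g)})-\frac{\ddot\rho}\rho\Bigr)u . \label{eq}
\end{equation}
Thus $B$ has the form
\begin{equation}
-\dv(a\nabla)+V, \label{type}
\end{equation}
where $a^{ab}=N^2\om^{ab}$ and $V$ is a real function.

In a geodesic frame ($N=1$), let $K_{ab}=\dot\om_{ab}/2$ and $K=\om^{ab}K_{ab}=2\dot\rho/\rho$.
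The Gauss equation gives $R_{(g)}=R_{(\om)}+2\dot K+K_{ab}K^{ab}+K^2$. Hence $B=c^2+A$, with
\begin{equation}
A=\rho\left(-\Delta_{(\om)}+\xi R_{(\om)}\right)\rho^{-1}
+\left(2\xi-\tfrac12\right)\dot K+\xi K_{ab}K^{ab}+\left(\xi-\tfrac14\right)K^2. \label{A}
\end{equation}
Up to conjugation by $\rho$, the operator $A/2$ is the formal zeroth-order Hamiltonian of
\cite[Section 7]{II}.

\section{Quantization of the field by means of complex time}

Solutions of positive frequency decay under the shift $s\to s-iy$, $y>0$. C.~G\'erard and
M.~Wrochna \cite{GW} turned this observation into a construction of states on analytic space-times.
States built from approximate solutions of an operator Riccati equation go back to W.~Junker
\cite{Ju}. The construction below combines these ideas in a form that allows explicit estimates.

Fix $\mu,\nu>0$ and set
\[
\Omega=(\mu^2-\nu\Delta_0)^{1/2},\qquad Z(y)=\tr e^{-y\Omega},\qquad
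\|D\|_\Omega=\|\Omega^{-1}D\,\Omega^{-1}\| .
\]
Let $\Omega_1\le\Omega_2\le\dots$ be the eigenvalues of $\Omega$. An \emph{extension} of $B$ is a
family $B(s,y)$, $y\ge0$, of operators (\ref{type}) with complex symmetric $a$ and complex $V$,
such that for some $\tau>0$:
\begin{enumerate}
\item the coefficients are smooth for $0\le y\le\tau$, and $B(s,0)=B(s)$;
\item $B(s,y)=B(s,\tau)$ for $y\ge\tau$;
\item $\re\la f,B(s,y)f\ra\ge\|\Omega f\|^2$.
\end{enumerate}
Its failure to be holomorphic in $s-iy$ is measured by $D=(\ptl_y+i\ptl_s)B$.

Let a prime denote $\ptl_y$. By condition 3 and the Lax--Milgram lemma, for each
$f\in C^\infty(\Sigma)$ the problem
\[
v''=B(s,y)v,\qquad v(0)=f,
\]
has a unique solution $v_f\in H^1((0,\infty)\times\Sigma)$. By elliptic regularity, $v_f$ is $C^2$
in $y$ and smooth in $s$ and $q$, and it decays with its derivatives as $y\to\infty$. Define
\[
\Lambda(s)f=-v_f'(0),\qquad X=\tfrac12(\Lambda+\bar\Lambda).
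\]
As a Dirichlet-to-Neumann map, $\Lambda$ is a pseudodifferential operator with principal symbol
$(a^{ab}p_ap_b)^{1/2}$, and it depends smoothly on $s$ \cite{Ta}. For any decaying $w$ with
$w(0)=h$, Green's formula reads
\begin{equation}
(h,\Lambda f)=\int_0^\infty\left[(w',v_f')+(w,Bv_f)\right]dy. \label{green}
\end{equation}
The choice $w=v_h$ shows that $(h,\Lambda f)=(\Lambda h,f)$, that is, $\Lambda^*=\bar\Lambda$.

Introduce the non-negative Hermitian forms
\begin{equation}
\EE_y(f)=\int_y^\infty\left(\|v_f'\|^2+\re\la v_f,Bv_f\ra\right)dy'
=-\re\la v_f(y),v_f'(y)\ra . \label{E}
\end{equation}
They show that $\|v_f(y)\|\le\|f\|$, and that
\[
\la f,Xf\ra=\EE_0(f)\ge-\int_0^\infty\ptl_y\la v_f,\Omega v_f\ra\,dy=\la f,\Omega f\ra .
\]
So $X$ is real, self-adjoint and elliptic, and $X\ge\Omega\ge\mu$. Its powers preserve
$C^\infty(\Sigma)$, which justifies the computations below on smooth data.

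Differentiate (\ref{green}), with $w=v_h$, in $s$. The terms with $\ptl_sv$ drop out, because
$\ptl_sv$ vanishes at $y=0$. This leaves $(h,\dot\Lambda f)=\int(v_h,\ptl_sB\,v_f)\,dy$. Next, the
identity
\[
\ptl_y\left[(v_h,Bv_f)-(v_h',v_f')\right]=(v_h,\ptl_yB\,v_f)
\]
integrates to $(h,(\Lambda^2-B)f)=\int(v_h,\ptl_yB\,v_f)\,dy$. Together, these give \emph{an exact
formula for the defect of the Riccati equation}:
\begin{equation}
E:=\Lambda^2+i\dot\Lambda-B,\qquad (h,Ef)=\int_0^\infty(v_h,Dv_f)\,dy . \label{ric}
\end{equation}

A complex solution of (\ref{eq}) is split at each time into the components
\begin{equation}
\psi_+=(2X)^{-1/2}(\bar\Lambda u+i\dot u),\qquad
\psi_-=(2X)^{-1/2}(\Lambda u-i\dot u). \label{pm}
\end{equation}
With $u_\pm=(2X)^{-1/2}\psi_\pm$, one has $u=u_++u_-$ and $i\dot u=\Lambda u_+-\bar\Lambda u_-$.
The conserved Klein--Gordon norm is therefore
\begin{equation}
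2\re\la u,i\dot u\ra=\|\psi_+\|^2-\|\psi_-\|^2 . \label{charge}
\end{equation}
For a real solution, $\psi_-=\bar\psi_+$. The field at time $s$ is quantized by replacing $\psi_+$
and $\psi_-$ with the annihilation and creation operators in the Fock space $\cal F$ over $L^2$.
If $B(s,y)$ does not depend on $y$, then $\Lambda=B^{1/2}$, and this is the usual static
quantization.

For solutions with $\psi_-(s_0)=0$, write $\psi_+(s_1)=\alpha\psi_+(s_0)$ and
$\psi_-(s_1)=\beta\psi_+(s_0)$. Real solutions evolve by the symplectic map
$S\psi=\alpha\psi+\overline{\beta\psi}$. By D.~Shale's theorem \cite{Sh}, if $S$ is bounded and
\[
\NN:=\|\beta\|_\HS^2<\infty ,
\]
there is a unitary $\mathbb U$ on $\cal F$, unique up to a phase, such that
$\mathbb U{\cal W}(\psi)\mathbb U^{-1}={\cal W}(S\psi)$ for the Weyl operators ${\cal W}$.
The mean number of particles in $\mathbb U|0\ra$ is $\NN$.

\section{Number of created particles}

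Finiteness of $\NN$ for compactly supported perturbations of a flat metric was proved by J.~Dimock
and by R.~M.~Wald \cite{DW}. Bounds of the form $|\beta|\le\sinh\int(\dots)\,ds$ are known for a single
oscillator \cite{BV}, and exponential adiabatic estimates are known in operator norm \cite{Ne}.
What is needed here is a bound on the sum over infinitely many coupled modes, with explicit
dependence on $c$. It rests on the following lemma, whose proof adapts the method of contracting
volume elements from the theory of dissipative systems \cite{Te}.

\begin{lemma}
Let $\kappa$ be a non-negative measure on $[0,\infty)$ such that $\|D(y)\|_\Omega\le\kappa([0,y])$
for almost all $y$. Then $G=(2X)^{-1/2}E(2X)^{-1/2}$ satisfies
\begin{equation}
\|G\|_\HS\le\gamma:=\frac12\int Z(4y)^{1/2}\,\kappa(dy). \label{gamma}
\end{equation}
\end{lemma}

\begin{proof}
Define the operator $P_y$, $0\le P_y\le1$, by $\la\psi,P_y\psi\ra=\EE_y(X^{-1/2}\psi)$. We first show
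that
\begin{equation}
\tr P_y^2\le Z(4y). \label{trP}
\end{equation}
Restrict $\EE_y$ to a $j$-dimensional space of smooth functions. If $v=v_f(y)$ is orthogonal to the
first $i-1$ eigenfunctions of $\Omega$, then by (\ref{E})
\[
-\ptl_y\EE_y(f)\ge\|v'\|^2+\Omega_i^2\|v\|^2\ge2\Omega_i\|v\|\,\|v'\|\ge2\Omega_i\EE_y(f).
\]
This holds on a subspace of codimension at most $i-1$. By the max-min principle, the $i$-th smallest
eigenvalue of the form $-\ptl_y\EE_y$ relative to $\EE_y$ is at least $2\Omega_i$. Hence
\[
\ptl_y\ln\det\EE_y\le-2(\Omega_1+\dots+\Omega_j)
\]
as long as the determinant is positive. Once it vanishes it remains zero, since $\EE_y$ decreases.

Take the supremum of $\det\EE_y/\det\EE_0$ over all such spaces. It follows that the product of the
$j$ largest singular values of $P_y$ is at most $\prod_{i\le j}e^{-2y\Omega_i}$, for every $j$.
Weyl's passage from products to sums of powers \cite{Si} gives (\ref{trP}).

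Now write $D(y)=\kappa([0,y])\hat D(y)$ with $\|\hat D\|_\Omega\le1$. By (\ref{ric}),
\[
E=\int E_y\,\kappa(dy),\qquad (h,E_yf)=\int_y^\infty(v_h,\hat Dv_f)\,dy' .
\]
Condition 3 and the Cauchy--Schwarz inequality give $|(h,E_yf)|^2\le\EE_y(h)\EE_y(f)$. Therefore
$X^{-1/2}E_yX^{-1/2}=\bar P_y^{1/2}CP_y^{1/2}$ for some $C$ with $\|C\|\le1$. By H\"older's
inequality for Schatten norms, the Hilbert--Schmidt norm of this operator is at most
$(\tr P_y^2)^{1/2}$. Integration against $\kappa$ proves (\ref{gamma}).
\end{proof}

To use the lemma, put $w=2Xu_-=\Lambda u-i\dot u$. Equations (\ref{eq}) and (\ref{ric}) give
\[
\dot w=i\Lambda w-iEu,\qquad 2\dot X=i(\Lambda^2-\bar\Lambda^2)-i(E-\bar E).
\]
Since $\|\psi_-\|^2=\la w,(2X)^{-1}w\ra$, its derivative is
$2\re\la u_-,\dot w\ra-2\la u_-,\dot Xu_-\ra$. The terms quadratic in $u_-$ cancel, because
$\Lambda\bar\Lambda$ is Hermitian and $E^*=\bar E$. With (\ref{charge}), this leaves
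\begin{equation}
\frac{d}{ds}\|\psi_-\|^2=\frac{d}{ds}\|\psi_+\|^2=2\im\la\psi_-,G\psi_+\ra . \label{flux}
\end{equation}
In particular, in either direction of time,
\begin{equation}
(\|\psi_+\|^2+\|\psi_-\|^2)^{1/2}\quad\text{grows at most by the factor }\exp\textstyle\int\gamma\,ds .
\label{bdd}
\end{equation}

Take $J$ solutions with $\psi^j_-(s_0)=0$ and with smooth orthonormal $\psi^j_+(s_0)$. Let
$\NN_J=\sum_j\|\psi_-^j\|^2$. By the polarized form of (\ref{charge}), the Gram matrix of the
$\psi_+^j(s)$ is the unit matrix plus the Gram matrix of the $\psi_-^j(s)$. Its norm is thus at most
$1+\NN_J$, and so $\sum_j\|G\psi_+^j\|^2\le\gamma^2(1+\NN_J)$. Summing (\ref{flux}), we get
\[
|\dot\NN_J|\le2\gamma\sqrt{\NN_J(1+\NN_J)} .
\]
Integrate this inequality and let $J\to\infty$. For the extension $B(s-i\min(y,\tau))$ one has $D=0$
when $y<\tau$, and $D=i\dot B(s-i\tau)$ when $y>\tau$. So $\kappa$ may then be taken as a point mass
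at $\tau$. We have proved the following.

\begin{theorem}
For every extension, $\arsinh\sqrt\NN\le\int_{s_0}^{s_1}\gamma\,ds$. If the integral is finite, the
evolution of the field is unitary in $\cal F$. In particular, let the coefficients of $B$ be
holomorphic in time near the rectangle $[s_0,s_1]-i[0,\tau]$, and let $\re B\ge\Omega^2$ on it. Then
\begin{equation}
\arsinh\sqrt\NN\;\le\;\frac12\left(\tr e^{-4\tau\Omega}\right)^{1/2}
\int_{s_0}^{s_1}\|\dot B(s-i\tau)\|_\Omega\,ds . \label{thermal}
\end{equation}
\end{theorem}

Thus particle creation is controlled by the one-particle partition function at temperature $1/4\tau$.

\emph{The factor $4$ in the exponent is optimal.} On a flat torus, take $g=N^2(ds^2-dq^2)$ with
$N^2=1+\ep(1+\tanh s)$, $\ep>0$, and $\xi=(n-1)/4n$. Then $B=-\Delta_0+c^2N^2$. The exact solution of
C.~Bernard and A.~Duncan \cite{BD} gives for the constant mode, between $s=-\infty$ and $s=+\infty$,
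\[
|\beta|^2=\frac{\sinh^2(\pi(c_1-c)/2)}{\sinh\pi c\,\sinh\pi c_1}\sim e^{-2\pi c},
\qquad c_1=c\sqrt{1+2\ep},\quad c\to\infty .
\]
Inequality (\ref{thermal}) applies with any $\tau<\pi/2$ and $\mu=c(1-O_\tau(\ep))$. It gives
$\NN\le Cc^{n/2}e^{-4\tau\mu}$, and $4\tau\mu$ can be made arbitrarily close to $2\pi c$ in ratio.

\emph{The choice of extension matters only at the same order.} For two extensions, (\ref{green})
gives
\[
(h,(\Lambda_1-\Lambda_2)f)=\int_0^\infty(v_h^{(2)},(B_1-B_2)v_f^{(1)})\,dy .
\]
The coefficient $\beta$ that relates the two splittings is
$(2X_2)^{-1/2}(\Lambda_2-\Lambda_1)(2X_1)^{-1/2}$. The proof of Lemma 1 bounds its Hilbert--Schmidt
norm by (\ref{gamma}), with $B_1-B_2$ in place of $D$.

\section{From the quantum field to non-relativistic QM}

Fix $T>0$ and consider a family of metrics, which may depend on $c$, under the following assumption.

\medskip\noindent
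(U) \emph{On $0\le s\le cT$ one has $N^2=1+2\Phi/c^2$. The fields $\Phi$, $\om$, $\om^{-1}$ and all
their derivatives in $s$ and $q$ are bounded uniformly in $c$.}
\medskip

Then $B=c^2+A_c(s)$, where $A_c$ is uniformly elliptic and its coefficients have uniformly bounded
derivatives. We use the Taylor extension
\[
B(s,y)=\sum_{j=0}^\ell\frac{(-iy)^j}{j!}\,\ptl_s^jB(s),\qquad 0\le y\le\tau,\qquad \ell\ge\frac n2+3 .
\]
For small fixed $\tau$ and $\nu$, condition 3 holds with $\mu^2=c^2-C$. For $y<\tau$ one has
$D=i(-iy)^\ell\ptl_s^{\ell+1}B/\ell!$, and for $y>\tau$ the norm $\|D\|_\Omega$ is bounded. So we may take
$\kappa(dy)=Cy^{\ell-1}dy$ on $[0,\tau]$.

Write $\Omega_i^2=\mu^2+x_i^2$. Then $\Omega_i\ge(\mu+x_i)/\sqrt2$, and Weyl's law gives
$Z(4y)\le Cy^{-n}e^{-2\sqrt2\mu y}$ for $y\le\tau$. Consequently,
\begin{equation}
\int_0^{cT}\gamma\,ds\le Cc^{1+n/2-\ell},\qquad \NN\le Cc^{\,n+2-2\ell}. \label{small}
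\end{equation}

Analyticity gives much more. Let $\om$ and $\Phi$ be functions of $(t,q)$ that do not depend on $c$.
Let them be holomorphic near $t\in[0,T]-i[0,\tau_0]$, with $\re\om^{ab}$ positive definite there.
Apply (\ref{thermal}) with $\tau=c\tau_0$, and use $\Omega_i\ge\mu+\frac13\min(x_i^2/\mu,x_i)$.
The integral in (\ref{thermal}) is bounded uniformly in $c$. In ordinary units, the result for the
holomorphic extension is
\begin{equation}
\NN\le C\exp(-4\tau_0mc^2/\hbar). \label{exp}
\end{equation}

Let $\alpha_c(t)$ and $\mathbb U_c(t)$ describe the evolution from $s=0$ to $s=ct$. Let $\hat\NN$ be
the number operator, and let $\Gamma$ denote second quantization.

\begin{theorem}
Assume {\rm(U)}. Let $A_\infty(t)$ be a real elliptic operator of the form (\ref{type}), with
coefficients smooth on $[0,T]\times\Sigma$. Let $U(t)$ be the propagator of
$i\ptl_t\psi=\frac12A_\infty\psi$. The following statements are equivalent as $c\to\infty$.
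\begin{enumerate}
\item[(i)] The coefficients of $A_c(ct)$ converge to those of $A_\infty(t)$ as distributions on
$(0,T)\times\Sigma$.
\item[(ii)] For every $t$, $e^{ic^2t}\alpha_c(t)\to U(t)$ strongly on $L^2$.
\item[(iii)] For every $t$, with a suitable choice of phase,
$e^{ic^2t\hat\NN}\mathbb U_c(t)\to\Gamma(U(t))$ strongly on $\cal F$.
\end{enumerate}
In this case, the solution with $\psi_+(0)=\psi_0$ and $\psi_-(0)=0$ satisfies
$\sqrt{2c}\,e^{ic^2t}\rho\varphi\to U(t)\psi_0$ in $L^2$, uniformly in $t$.
\end{theorem}

\begin{proof}
Put $w=e^{-cy}h$ in (\ref{green}) and integrate by parts:
\[
((\Lambda-c)h,f)=\int_0^\infty e^{-cy}\left((B(s,y)-c^2)h,v_f\right)dy .
\]
Recall that $\|v_f(y)\|\le\|f\|$, and note that
$\sqrt c\,X^{-1/2}-1=X^{-1/2}(\sqrt c+X^{1/2})^{-1}(c-X)$. Hence, uniformly in $s$,
\begin{equation}
\|(\Lambda-c)h\|\le Cc^{-1}\|h\|_{H^2},\qquad
\|(\sqrt c\,X^{-1/2}-1)h\|\le Cc^{-2}\|h\|_{H^2}. \label{Lc}
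\end{equation}
In particular, the uniformly bounded operators $\sqrt c\,X^{-1/2}$ tend strongly to $1$.

(i)$\Rightarrow$(ii). By (\ref{bdd}) and (\ref{small}), it suffices to take smooth $\psi_0$. Then
$\psi(t)=U(t)\psi_0$ is smooth. Define
\[
r_c(t)=\int_0^t\left(A_\infty(t')-A_c(ct')\right)\psi(t')\,dt',\qquad \phi=\psi+\frac i2r_c .
\]
By (U), $r_c$ and $\ptl_tr_c$ are bounded in every Sobolev space, and $\ptl_t^2r_c=O(c)$. By (i) and
the Arzel\`a--Ascoli theorem, $r_c\to0$ in $H^2$, uniformly in $t$. The function
$\tilde u=e^{-ics}\phi(s/c)/\sqrt{2c}$ satisfies
\[
\ddot{\tilde u}+B\tilde u=\frac{e^{-ics}}{\sqrt{2c}}\,{\cal R},\qquad
{\cal R}=c^{-2}\ptl_t^2\phi-2i\ptl_t\phi+A_c\phi=c^{-2}\ptl_t^2\phi+\frac i2A_cr_c .
\]
By (\ref{pm}) and (\ref{Lc}), its components are $\tilde\psi_+=e^{-ics}\phi+O(c^{-2})$ and
$\tilde\psi_-=O(c^{-2})$ in $L^2$.

A source $f$ in (\ref{eq}) changes $\psi_\pm$ at the rate $\pm i(2X)^{-1/2}f$. For the source above,
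this rate is $O(c^{-1}\|{\cal R}\|)$. Duhamel's formula on an interval of length $cT$, together with
(\ref{bdd}), gives
\begin{equation}
\sup_t\|e^{ic^2t}\alpha_c(t)\psi_0-U(t)\psi_0\|
\le C\Bigl(c^{-2}+\sup_t\|r_c\|_{H^2}+c^{-2}\sup_t\|\ptl_t^2r_c\|\Bigr). \label{rate}
\end{equation}
The right-hand side tends to zero, which proves (ii). The last assertion of the theorem follows from
\begin{equation}
\phi_c:=\sqrt{2c}\,e^{ics}u=\sqrt c\,X^{-1/2}e^{ics}(\psi_++\psi_-), \label{field}
\end{equation}
since $\psi_-\to0$ by (\ref{small}).

(ii)$\Rightarrow$(i). By (\ref{field}) and dominated convergence, $\phi_c\to U(t)\psi_0$ in
$L^2((0,T)\times\Sigma)$. Moreover, $c^{-2}\ptl_t^2\phi_c-2i\ptl_t\phi_c+A_c\phi_c=0$. By (U), every
sequence $c\to\infty$ has a subsequence along which the coefficients of $A_c(ct)$ and their
$q$-derivatives converge weakly-$*$ in $L^\infty$. Call the limit operator $\tilde A(t)$.

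Test the equation for $\phi_c$ against a smooth function of compact support and pass to the limit.
This gives $(\tilde A(t)-A_\infty(t))U(t)\psi_0=0$ for almost all $t$. Let $\psi_0$ run over a countable
dense subset of $C^\infty(\Sigma)$. Since $U(t)$ is an automorphism of $C^\infty(\Sigma)$, we get
$\tilde A=A_\infty$. The limit does not depend on the subsequence, so (i) holds.

(ii)$\Leftrightarrow$(iii). Write $\mathbb V=e^{ic^2t\hat\NN}\mathbb U_c(t)$, and choose the phase so
that $\la0|\mathbb V|0\ra\ge0$. The probability that no particle is created is at least $1-\NN$. By
(\ref{small}), $\mathbb V|0\ra\to|0\ra$. Furthermore,
\[
\mathbb V\,{\cal W}(\psi)|0\ra={\cal W}(e^{ic^2t}S\psi)\,\mathbb V|0\ra ,\qquad \|S-\alpha_c\|\to0 .
\]
Two coherent vectors are close exactly when their labels are close. So the left-hand side tends to
$\Gamma(U){\cal W}(\psi)|0\ra={\cal W}(U\psi)|0\ra$ if and only if $e^{ic^2t}\alpha_c\psi\to U\psi$.
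Coherent vectors are total in $\cal F$, and the equivalence follows.
\end{proof}

\section{Space-times that generate the scalar quantum potential}

Suppose first that the metric varies slowly, that is, $\om$ and $\Phi$ are smooth functions of $(t,q)$
that do not depend on $c$. The terms of (\ref{eq}) containing $s$-derivatives or derivatives of $N$
are then $O(c^{-2})$, together with their $t$- and $q$-derivatives. Hence (i) holds, and (\ref{rate})
gives the rate $O(c^{-2})$ on smooth data. Up to conjugation by the volume factor, the Hamiltonian is
\begin{equation}
\hat H(t)=-\frac{\hbar^2}{2m}\left(\Delta_{(\om(t))}-\xi R_{(\om(t))}\right)+m\Phi . \label{Ht}
\end{equation}
\emph{This proves (\ref{H}) for the full quantum field, with arbitrary slow dependence on time.}

In a geodesic frame, slowness need not be assumed. It follows from the timelike convergence condition,
which is the geometric form of the strong energy condition.

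\begin{theorem}
Assume {\rm(U)} with $N=1$, and let the Ricci curvature along the normal geodesics satisfy
$R_{00}\ge0$. If the limit of Theorem 2 exists, then $\om(ct)$ converges to a metric $\om_\infty(t)$,
locally uniformly in $0<t<T$ and with all $q$-derivatives. The limit Hamiltonian is (\ref{Ht}) for
$\om_\infty$, with $\Phi=0$.
\end{theorem}

\begin{proof}
The Raychaudhuri equation gives $K_{ab}K^{ab}\le-\dot K=-2\ptl_s^2\ln\rho$. Multiply by $s(cT-s)$ and
integrate by parts twice:
\[
\int_0^{cT}s(cT-s)K_{ab}K^{ab}\,ds\le8cT\sup|\ln\rho| .
\]
In the variable $t$, this says that $\int_0^Tt(T-t)|\ptl_t\om|^2dt\le C$, uniformly in $q$ and $c$.
So the metrics are equicontinuous in $t$ on compact subintervals of $(0,T)$. With the spatial bounds
in (U), they form a precompact family in the stated topology. Every limit point is the inverse of the
leading coefficient of $A_\infty$, so the family converges.

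The first term of (\ref{A}) now converges to the same expression for $\om_\infty$. The terms
$K_{ab}K^{ab}$ and $K^2$ are $O(c^{-2})$ in $L^1_{\rm loc}$. Finally, $\dot K=c^{-1}\ptl_tK$ tends to
zero as a distribution.
\end{proof}

\section{Space-times that generate an arbitrary quantum potential}

Without such a condition, the weak limit of (\ref{A}) retains information on oscillations of the
metric. Averaged effects of an oscillating metric on a particle have been calculated perturbatively,
for instance in \cite{GL,GD}. Here the inverse problem is solved exactly.

\begin{theorem}
Let $n\ge3$ and $\xi\in\mathbb R$. Let $\om_0$ be any metric and $W$ any smooth real function on
$\Sigma$. There is a space-time $g=ds^2-\om(s,q)$ on $\mathbb R\times\Sigma$, independent of $m$,
$\hbar$ and $c$, for which the limit of Theorem 2 exists and has the Hamiltonian
\[
\hat H=\frac{\hbar^2}{2m}\left(-\Delta_0+W\right).
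\]
The metric $\om$ is quasi-periodic and analytic in $s$. It can be taken arbitrarily close to $\om_0$
in the uniform norm.
\end{theorem}

\begin{proof}
We seek $\om^{ab}=F^2\om_1^{ab}$. Here $F>0$ and $\om_1$ are smooth functions of $q$ and of two disjoint
finite sets of angles $z_j=\lambda_js$. All the frequencies $\lambda_j$ are taken rationally
independent. Let $\MM$ be the mean over the angles. Then (U) holds, and by Weyl's equidistribution
theorem (i) holds with $A_\infty=\MM[A]$. We require
\[
\MM[F^2]=1,\qquad \MM[\om_1^{ab}]=\om_0^{ab}.
\]
The mean of the operator (\ref{A}) for $\om_1$ alone then has the form $-\Delta_0+V_1(q)$.

\emph{The conformal factor.} Let the index $1$ refer to $\om_1$. One has $\rho=F^{-n/2}\rho_1$ and
\[
R_{(\om)}=F^2R_1+(n-1)\Delta_1F^2-(n-1)(n+2)|\nabla F|_1^2 .
\]
The first term of (\ref{A}) is therefore
\[
\rho_1\Bigl[-\dv_1(F^2\nabla)+\xi F^2R_1+\Bigl(\xi(n-1)-\frac n4\Bigr)\Delta_1F^2
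+\sigma_1|\nabla F|_1^2\Bigr]\rho_1^{-1},
\]
with $\sigma_1$ as in (\ref{sigma}) below. In the remaining terms,
$K^a_b=(K_1)^a_b-(\dot F/F)\delta^a_b$. Average first over the angles of $F$. This replaces $F^2$ by
$1$ and removes the terms linear in $\dot F/F$ or its derivative. Then average over the angles of
$\om_1$. The result is
\begin{gather}
A_\infty=-\Delta_0+V_1+\sigma_1\MM\bigl[|\nabla F|_0^2\bigr]+\sigma_2\MM\bigl[\dot F^2/F^2\bigr],
\label{mean}\\
\sigma_1=\frac{n^2}4-\xi(n-1)(n+2),\qquad \sigma_2=\xi n(n+1)-\frac{n^2}4 . \label{sigma}
\end{gather}

\emph{Modulation of phases.} Take $0<\ep<1$ and
\[
F^2=1+\frac\ep L\sum_{j=1}^L\cos\bigl(z_j+\theta_j(q)\bigr).
\]
Mixed terms vanish in the mean by parity, and the diagonal ones have equal coefficients by symmetry.
So the last two terms of (\ref{mean}) are
\begin{equation}
\sigma_1p_1\sum_{j=1}^L|\nabla\theta_j|_0^2+\sigma_2p_2\sum_{j=1}^L\lambda_j^2 , \label{phases}
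\end{equation}
where $p_1,p_2>0$ depend only on $\ep$ and $L$.

By J.~Nash's theorem \cite{Na}, every smooth metric on $\Sigma$ is induced by a smooth map
$\theta:\Sigma\to\mathbb R^L$, where $L$ depends only on $n$. Apply it to the metric $(f/n)\,\om_0$ and
take the trace. This shows that \emph{$\sum|\nabla\theta_j|_0^2$ can be made equal to any smooth
positive function $f$.}

If $\sigma_1\sigma_2<0$, take $\om_1=\om_0$. For large $\sum\lambda_j^2$, the function
\[
f=\frac{W-V_1-\sigma_2p_2\sum\lambda_j^2}{\sigma_1p_1}
\]
is positive, and the problem is solved.

\emph{The remaining couplings.} Otherwise
\[
\frac n{4(n+1)}\le\xi\le\frac{n^2}{4(n-1)(n+2)} .
\]
Then $\xi>0$, and $\sigma_1,\sigma_2$ are non-negative and not both zero. It suffices to find $\om_1$
with $V_1<W$ everywhere. Indeed, if $\sigma_1>0$, use (\ref{phases}) with small frequencies. If
$\sigma_1=0$, take instead $F^2=1+b(q)\cos\lambda s$. Its contribution to (\ref{mean}) is
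$\frac14\sigma_2\lambda^2((1-b^2)^{-1/2}-1)$. For large $\lambda$, this equals any prescribed positive
function, with $b$ small and smooth.

To lower $V_1$, we use the negative averaged scalar curvature of transverse traceless waves, familiar
from R.~A.~Isaacson's work \cite{Is}. Choose finitely many functions $\chi_j$ and symmetric traceless
tensors $e_j$ such that
\[
e_j^{ab}\ptl_b\chi_j=0,\qquad Q:=\sum_j|e_j|_0^2\,|\nabla\chi_j|_0^2>0\quad\text{on }\Sigma .
\]
This is possible because $n\ge3$. Near a given point, take $\chi$ with $d\chi\ne0$ and two orthonormal
vector fields $\mathbf a,\mathbf b$ orthogonal to $\nabla\chi$, and cut off the tensor
$\mathbf a\otimes\mathbf a-\mathbf b\otimes\mathbf b$. Then use the compactness of $\Sigma$. With a new
set of angles, put
\[
\om_1^{ab}=\om_0^{ab}+\ep\sum_je_j^{ab}\cos(z_j+\chi_j/\delta).
\]
By (\ref{A}), $V_1$ is the mean of $\xi R_1+\rho_1^{-1}\dv(\om_1^{-1}\nabla\rho_1)$, plus terms with time
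derivatives that stay bounded as $\delta\to0$. Hence $V_1=\delta^{-2}Y(\ep,q)+O(\delta^{-1})$. The smooth
function $Y$ comes from the terms in which both spatial derivatives fall on the cosines.

In $Y$, the terms of order $\ep$ have zero mean. At order $\ep^2$, so do the products of waves with
different $j$. Each wave can therefore be treated separately, with frozen $\om_0$, $e_j$ and $d\chi_j$.
The metric is then $dx^2+\eta(x)$, where $\eta$ is the transverse part. With
$k=\frac12\eta^{-1}\ptl_x\eta$, one has
\[
R=-2\ptl_x\tr k-\tr k^2-(\tr k)^2,\qquad
\frac{\ptl_x^2\rho_1}{\rho_1}=\frac12\ptl_x\tr k+\frac14(\tr k)^2 .
\]
The derivatives have zero mean, and $\tr k=O(\ep^2/\delta)$. Only $-\xi\tr k^2$ contributes at order
$\ep^2$, and so
\[
Y=-\frac{\xi\ep^2}8\,Q+O(\ep^3).
\]
Fix $\ep$ so small that $Y<0$ on $\Sigma$, and then take $\delta$ small. This gives $V_1<W$.

In every case, $\om^{ab}$ is a trigonometric polynomial in $s$, and the amplitudes $\ep$ and $b$ can be
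arbitrarily small.
\end{proof}

The physically preferred case $n=3$, $\xi=1/6$ has $\sigma_1=7/12$ and $\sigma_2=-1/4$. Here a conformal
factor alone is enough. The same is true for minimal and for conformal coupling in every dimension,
including $n=1,2$. Since the metrics are analytic in a strip, (\ref{thermal}) shows that the number of
particles they create is exponentially small in $c$.

\section{Conclusion}

The results form the following chain.
\begin{enumerate}
\item Complex time defines Fock representations in which the evolution of the field on a non-static
closed space is unitary. The number of created particles obeys the explicit bound (\ref{thermal}),
whose exponent is optimal.
\item Under (U), the non-relativistic limit with a smooth Hamiltonian exists in Fock space exactly when
the spatial operator has the corresponding weak limit in time.
\item The scalar QP of \cite{II} is the true limit for all slowly varying metrics. It is also the only
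possible limit in geodesic frames with $R_{00}\ge0$. In these cases the constant in the QP is the
coupling constant of the field.
\item In general the QP is arbitrary when $n\ge3$. In particular, take any coordinate-dependent QP of
\cite{I} on a compact part of its chart, and extend it smoothly to $\Sigma$. It is then generated
exactly by the scalar field, with $\xi=1/6$ or any other coupling.
\item Hence the discrepancy found in \cite{II} is a consequence of the static assumption, and it is not
inherent in QFT. Covariance is not violated, because the information on the coordinates is carried by
oscillations of the space-time metric. By Theorem 3, a geodesic frame can carry this information only
if the timelike convergence condition fails.
\end{enumerate}

The argument that selects $\xi=1/6$ from the Principle of Equivalence has been neither used nor
reproved, and all four theorems hold for every $\xi$. Open spaces and interacting fields have not been
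treated. For $n\le2$, Theorem 4 has been proved only when $\sigma_1\sigma_2<0$.

\begin{thebibliography}{99}
\bibitem{I} E.~A.~Tagirov, \emph{Unfinished history and paradoxes of quantum potential. I},
arXiv:1201.2664.
\bibitem{II} E.~A.~Tagirov, \emph{Unfinished history and paradoxes of quantum potential. II},
arXiv:1201.5806.
\bibitem{SF} S.~Sonego and V.~Faraoni, Class. Quantum Grav. \textbf{10} (1993) 1185.
\bibitem{GP} A.~A.~Grib and E.~A.~Poberii, Helv. Phys. Acta \textbf{68} (1995) 380.
\bibitem{CC} R.~J.~Cirincione and P.~R.~Chernoff, Commun. Math. Phys. \textbf{79} (1981) 33.
\bibitem{Pa} L.~A.~Pach\'on, \emph{Newton--Cartan limit of Klein--Gordon AQFT: gravitational atoms and
the loss of vacuum entanglement}, arXiv:2604.26287.
\bibitem{HJSV} A.~Hassell, Q.~Jia, E.~Sussman and A.~Vasy, \emph{Microlocal analysis of the
non-relativistic limit of the Klein--Gordon equation}, arXiv:2509.09518 and arXiv:2511.08724.
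\bibitem{BS} A.~N.~Bernal and M.~S\'anchez, Commun. Math. Phys. \textbf{257} (2005) 43.
\bibitem{GW} C.~G\'erard and M.~Wrochna, \emph{Analytic Hadamard states, Calder\'on projectors and Wick
rotation near analytic Cauchy surfaces}, arXiv:1706.08942.
\bibitem{Ju} W.~Junker, Rev. Math. Phys. \textbf{8} (1996) 1091; W.~Junker and E.~Schrohe,
Ann. Henri Poincar\'e \textbf{3} (2002) 1113.
\bibitem{Ta} M.~E.~Taylor, \emph{Partial Differential Equations II}, Springer, 1996, Chapter 7.
\bibitem{Sh} D.~Shale, Trans. Amer. Math. Soc. \textbf{103} (1962) 149.
\bibitem{DW} J.~Dimock, J. Math. Phys. \textbf{20} (1979) 2549; R.~M.~Wald, Ann. Phys. \textbf{118}
(1979) 490.
\bibitem{BV} P.~Boonserm and M.~Visser, \emph{Bounding the Bogoliubov coefficients}, arXiv:0801.0610.
\bibitem{Ne} G.~Nenciu, Commun. Math. Phys. \textbf{152} (1993) 479.
\bibitem{Te} R.~Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics},
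Springer, 1988, Chapter V.
\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., AMS, 2005, Chapters 1, 2.
\bibitem{BD} C.~Bernard and A.~Duncan, Ann. Phys. \textbf{107} (1977) 201.
\bibitem{GL} E.~G\"okl\"u and C.~L\"ammerzahl, \emph{Metric fluctuations and the Weak Equivalence
Principle}, arXiv:0801.4553.
\bibitem{GD} D.~Garg and I.~Y.~Dodin, \emph{Average nonlinear dynamics of particles in gravitational
pulses}, arXiv:2005.01256.
\bibitem{Na} J.~Nash, Ann. Math. \textbf{63} (1956) 20.
\bibitem{Is} R.~A.~Isaacson, Phys. Rev. \textbf{166} (1968) 1272.
\end{thebibliography}
\end{document}
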